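\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Sharp Phase Transition for Continuum Percolation\\ on the Manhattan Grid}
\author{Claude}
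\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boolean model whose centers form a Cox process on a planar rectangular Poisson line process. Correlations in this environment do not decay along the axes, and cluster tails are known never to be exponential. We prove that the phase transition is nevertheless sharp. For all intensities, connection probabilities decay polynomially at every radius below the critical one, and crossing probabilities tend to one at stretched exponential speed at every radius above it. For equal street intensities, we determine the decay exponent in the entire subcritical phase. It is given by a one-dimensional problem involving only parallel streets, and it exceeds one. Hence the mean cluster size is finite at every subcritical radius. We also prove a conjecture of Jahnel, Jhawar and Vu on differing street intensities.
\end{abstract}

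\section*{Introduction}

Once a percolation model is known to have a phase transition, the next question is whether the transition is sharp. Does the behavior seen for extreme parameters persist up to the critical point, or is there an intermediate phase? For Bernoulli percolation, Menshikov \cite{Men86} and Aizenman and Barsky \cite{AB87} showed that the mean cluster size is finite throughout the subcritical phase. For Boolean models on Cox point processes, phase transitions were established for stabilizing environments in \cite{HJC19}, and sharpness for a class of environments with short-range dependence in \cite{HJM22}.

Environments made of infinite lines are not stabilizing. Jahnel, Jhawar and Vu \cite{JJV23} proved a nontrivial phase transition on the Manhattan grid, which consists of horizontal and vertical Poisson lines. They used a comparison with the randomly stretched lattice treated by Hoffman \cite{Hof05}; see also \cite{HSST23b}. Hirsch and Jahnel \cite{HJ26} recently obtained a nontrivial transition for isotropic Poisson lines. These results are perturbative. For the Manhattan grid, it was also shown in \cite{JJV23} that the origin is connected to distance $n$ with probability at least $n^{-C\log\log n}$, so there is no sharpness in the sense of exponential decay. Slow decay caused by rare regions, known as a Griffiths phase, also occurs in lattice models with columnar disorder \cite{GHS17,HSST23a}. To our knowledge, no quantitative upper bound was known to hold up to the critical point of the Manhattan grid model.

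We describe both phases of this model up to the critical radius and show that there is no intermediate phase. For equal street intensities, we also find the exact subcritical decay rate. Its exponent does not feel the perpendicular streets at all, however close the radius is to the critical one.

The usual planar route to sharpness, as in \cite{BR06}, combines a Russo--Seymour--Welsh estimate, a sharp-threshold inequality and a finite-size criterion. Here the second step gives failure probabilities $n^{-c}$ with a small $c$. This is too weak for the third step, since one unfavorable group of vertical streets affects all horizontal crossings at once. Our main observation is that a single long crossing already forces a nested family of well-connected strips, one at each smaller scale. A defect at one scale can then be passed at the next finer scale. This raises the bound from $n^{-c}$ to any power of $n$.

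Several ingredients come from earlier work. We use Talagrand's inequality \cite{Tal94} with the symmetrization of \cite{FK96,BR06}. Gluing a crossing to its mirror image is a standard device, see \cite{Tas16,KST23}, although we have to do without rotation invariance and vertical translations. The renormalization in Section \ref{sec:renorm} follows the principle of \cite{BDS91,Hof05,HSST23b} that nearby defects add up while isolated defects heal.

The sections have the following content:
\begin{itemize}
\item Section \ref{sec:setting} contains the model, the main results and the key estimate, Proposition \ref{prop:reinforce}.
\item The key estimate is proved in Section \ref{sec:reinforce}, and sharpness is deduced in Section \ref{sec:sharp}.
\item Section \ref{sec:strength} studies the cost of blocking a horizontal strip.
\item Section \ref{sec:exponent} uses this to identify the exponent and to treat differing street intensities.
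\end{itemize}

\section{Setting and main results}\label{sec:setting}

\subsection{The Manhattan grid model and main results}

\begin{defn}[Manhattan grid model, \cite{JJV23}]
Let $\bp=(r,\mu_x,\mu_y,\lambda)\in(0,\infty)^4$. Take independent Poisson processes $\Phi^{(x)}$ and $\Phi^{(y)}$ on $\R$ with intensities $\mu_x$ and $\mu_y$. The \textbf{streets} are the vertical lines $\{x\}\times\R$, $x\in\Phi^{(x)}$, and the horizontal lines $\R\times\{y\}$, $y\in\Phi^{(y)}$. Each street carries an independent Poisson process of \textbf{pedestrians} with intensity $\lambda$. We write $\Xi=\Xi(\bp)$ for the union of the open disks of radius $r$ around the pedestrians, and $\P=\P_{\bp}$ for the law of the construction.
\end{defn}

Let $\cC_o$ be the component of the origin in $\Xi$, let $|\cC_o|$ be its area, and put
\[
\theta_n:=\P\big(\cC_o\cap\partial[-n,n]^2\neq\emptyset\big).
\]
Let $r_c=r_c(\mu_x,\mu_y,\lambda)$ be the infimum of the radii for which $\Xi$ has an unbounded component with positive probability. The model is increasing in each parameter, and $\Xi(\bp)$ has the law of $s\,\Xi(r/s,s\mu_x,s\mu_y,s\lambda)$ for every $s>0$. Together with the main theorem of \cite{JJV23}, this gives $0<r_c<\infty$. We call $\bp$ \textbf{subcritical} if $r<r_c$ and \textbf{supercritical} if $r>r_c$.

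For compact intervals $J$ and $I$, let $H(J,I)$ be the event that a path in $\Xi\cap(J\times I)$ joins the left and right sides of $J\times I$. Let $V(J,I)$ be the corresponding event for top and bottom. We abbreviate $H(a,b):=H([0,a],[0,b])$, likewise for $V$, and set
\[
\delta(a,b):=\max\big\{\P(H(3a,b)^c),\,\P(V(a,3b)^c)\big\},\qquad \delta(n):=\delta(n,n).
\]

\begin{thm}[Sharp phase transition]\label{thm:sharp}
Let $\mu_x,\mu_y,\lambda>0$.
\begin{enumerate}
\item If $r<r_c$, there are $c,C>0$ such that $n^{-C}\le\theta_n\le n^{-c}$ for all large $n$.
\item If $r>r_c$, there is $c>0$ such that
\begin{equation}\label{eq:super}
\delta(n)\le\exp(-n^{c})\quad\text{for all large }n.
\end{equation}
\end{enumerate}
\end{thm}

By the usual construction of linked circuits in dyadic annuli, \eqref{eq:super} implies that $\Xi$ almost surely has exactly one unbounded component. It also implies stretched exponential tails for the diameters of the other components and of the vacant components.

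The decay exponent is defined in terms of parallel streets alone.

\begin{defn}[Bundles and their exponent]
A \textbf{bundle} is a maximal group of horizontal streets in which consecutive streets are less than $2r$ apart. The typical bundle $\cB$ at street intensity $\mu$ starts with one street, has independent exponential gaps of rate $\mu$, and ends before the first gap of length at least $2r$. Given $\cB$, let $q_w(\cB)$ be the probability that the disks centered on $\cB$ do not cross $[0,w]\times\R$ from left to right. Set
\[
\kappa(r,\mu,\lambda):=\sup\big\{g\ge0:\ \E[q_w(\cB)^{-g}]<\infty\text{ for some }w>0\big\}.
\]
\end{defn}

We will see in Lemma \ref{lem:parallel} that $0<\kappa<\infty$.

\begin{thm}[Exact subcritical decay]\label{thm:exponent}
Let $\mu_x=\mu_y=\mu$ and $r<r_c$. Then $\kappa:=\kappa(r,\mu,\lambda)>1$, and
\[
\theta_n=n^{-\kappa+o(1)},\qquad \P(|\cC_o|\ge n)=n^{-\kappa+o(1)}.
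\]
In particular, $\E|\cC_o|<\infty$ for every $r<r_c$.
\end{thm}

The first part of the next theorem was conjectured in \cite[Section 1.4]{JJV23}. The second part shows that the finite mean in Theorem \ref{thm:exponent} does not extend to all street intensities.

\begin{thm}[Differing street intensities]\label{thm:unequal}
For all $r,\mu_x,\lambda>0$, the model is subcritical if $\mu_y$ is small enough. Moreover, there are subcritical parameters with $\E|\cC_o|=\infty$.
\end{thm}

\begin{rem*}[Other parametrizations]
Fix $r$ and let $\mu_x=\mu_y=\mu$. If $r=r_c$ at $(\mu,\lambda)$, then by scaling, increasing both $\mu$ and $\lambda$ gives supercritical parameters. Hence the intervals $\{\lambda: r_c(\mu,\mu,\lambda)=r\}$ have disjoint interiors for different $\mu$. For all but countably many $\mu$, our results therefore cover every $\lambda$ other than the threshold $\lambda_c$ of \cite{JJV23}. The same holds with the roles of $\mu$ and $\lambda$ exchanged.
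\end{rem*}

\subsection{Crossings and the key estimate}

Constants $c,C>0$ may depend on the parameters and change from line to line. Diameters refer to the maximum norm. We write $\bp<\bp'$ if the inequality is strict in all four coordinates. By scaling, $s\bp$ is subcritical (supercritical) if $\bp$ is and $s$ is close to $1$.

Let $\P^x$ and $\P^y$ be the conditional laws given $\Phi^{(x)}$ and $\Phi^{(y)}$. We use the following facts throughout.
\begin{itemize}
\item The Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LP17} applies to the streets marked with their pedestrians. Thus, under $\P$, $\P^x$ and $\P^y$, increasing events are positively correlated, and so are decreasing events.
\item The law $\P^y$ is invariant under horizontal translations and under reflections in vertical lines. It makes the restrictions of $\Xi$ to vertical strips at mutual distance at least $2r$ independent. The same holds for $\P^x$ with the directions exchanged.
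\end{itemize}
Let $\bar\theta_n$ be the probability that $[0,1]^2$ meets a component of diameter at least $n$. A union bound and the FKG inequality give
\begin{equation}\label{eq:thetabar}
\P(H(n,b))\le(b+1)\bar\theta_n,\qquad c\,\bar\theta_{3n}\le\theta_n\le\bar\theta_n .
\end{equation}

A \textbf{$w$-cell} is an interval $[kw,(k+1)w]$ with $k\in\Z$. If $Z$ is a cell or an interval made of cells, $Z^+$ is obtained by adding one cell on each side. The \textbf{link} over a cell $Z$ in the strip $\R\times I$ is the event
\[
\cL(Z,I):=V(Z,I)\cap H(Z^+,I).
\]

\begin{lem}[Gluing]\label{lem:glue}
Let $J$ be an interval made of $w$-cells, some of which are marked, and let $U:=J\cap\bigcup_{Z\text{ marked}}Z^+$. Suppose that $\cL(Z,I)$ occurs for every unmarked cell $Z\subset J$, and that $H(J',I)$ occurs for every component $J'$ of $U$. Then $H(J,I)$ occurs.
\end{lem}

\begin{proof}
If all cells are marked, then $U=J$. Otherwise, consider two consecutive unmarked cells. Either they are adjacent, or they lie in one component of $U$. In both cases, one of the given horizontal crossings meets both of their vertical crossings. In the same way, the first and last unmarked cells are joined to the two ends of $J$.
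\end{proof}

Without marked cells, the lemma gives
\begin{equation}\label{eq:chain}
\delta(L)\le 8L\,\delta(a,b)\qquad\text{for }1\le a,b\le L.
\end{equation}
Let $H^0$ be the event $H$ for the disks centered on horizontal streets only. Let $V^0$ be the event $V$ for the disks centered on vertical streets only.

\begin{lem}[Crossings along parallel streets]\label{lem:wire}
There is $C_0$ such that for all large $n$ and all $b\ge\log^2n$,
\[
\max\big\{\P(H^0(n,b)^c),\ \P(V^0(b,n)^c)\big\}\le\exp(-b\,n^{-C_0}).
\]
\end{lem}

\begin{proof}
Tile the plane by squares of side $r/2$. A square that contains a pedestrian is covered. Choose $k$ with $\e^{-k\lambda r/2}\le1/(8\e)$ and let $l=\lceil2\log n\rceil$. With probability at least $n^{-C}$, each of $l$ given consecutive rows of squares contains at least $k$ horizontal streets. Given such streets, the squares in these rows are empty independently, each with probability at most $1/(8\e)$. If these rows are not crossed over $[0,n]$, there is a $*$-connected path of $l$ empty squares starting in the lowest row. This has probability at most $Cn\e^{-l}\le1/2$. A strip of height $b$ contains at least $b/n$ independent attempts of this kind. The vertical case is the same.
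\end{proof}

By \eqref{eq:thetabar}, this already gives $\theta_n\ge n^{-C}$ for all parameters. The key estimate is the following.

\begin{prop}[Reinforcement of crossings]\label{prop:reinforce}
Let $\bp<\bp'$. There is $\beta\in(0,1)$ such that the following holds for all $K\ge1$ and $\eps>0$, once $n$ is large enough. If $n^{1/K}\le b\le n^K$ and $\pi:=\P_{\bp}(H(n,b))\ge n^{-K}$, then
\[
\P_{\bp'}\big(H(n^{1+\beta},\,b\,n^{\eps}/\pi)\big)\ge1-n^{-K}.
\]
The same holds with the two directions exchanged.
\end{prop}

Thus a small increase of the parameters lengthens a crossing by a power. It also lets slightly more than $1/\pi$ parallel attempts succeed with overwhelming probability, although they share all vertical streets.

\subsection{Outlook}

We do not treat $r=r_c$, and we do not know whether the countable exceptional sets in the remark above are empty. For differing street intensities, write $\kappa_x:=\kappa(r,\mu_x,\lambda)$ and $\kappa_y:=\kappa(r,\mu_y,\lambda)$. Proposition \ref{prop:lower} proves the lower bound on $\theta_n$ in the following statement.

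\begin{conjecture}[Exponent for differing intensities]
For all subcritical parameters, $\kappa_x\kappa_y>1$ and $\theta_n=n^{-\min\{\kappa_x,\kappa_y\}+o(1)}$.
\end{conjecture}

Our proofs use planarity, and they use that conditioning on one family of streets leaves a model with finite range of dependence in one direction. They do not cover higher dimensions or isotropic lines.

\section{Reinforcement of crossings}\label{sec:reinforce}

Fix $\bp<\bp'=(r',\mu_x',\mu_y',\lambda')$. After rescaling both models, we may assume $r'\ge r+10$. This changes lengths by a constant factor, which can be absorbed in $\beta$, $\eps$ and $K$. Put $\varrho:=r+5$.

\subsection{Discretizing the model}

Let $X,Y\in\N_0^{\Z}$ and $q\in(0,1)$. Each vertex $(i,j)\in\Z^2$ performs $X_i+Y_j$ independent trials with success probability $q$, and it is a \textbf{source} if one of them succeeds. A vertex is \textbf{open} if it is within Euclidean distance $\varrho$ of a source. In this lattice model, $H$ and $V$ refer to nearest-neighbor paths of open vertices. Lemma \ref{lem:glue} remains valid.

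Suppose that $X_i$ and $Y_j$ count the vertical and horizontal streets through the unit square centered at $(i,j)$, and that $q=1-\e^{-\lambda}$. Then the sources can be taken to be the vertices whose squares contain a pedestrian. For a rectangle with integer corners, a crossing by disks of radius $r$ yields an open crossing, and an open crossing yields a crossing by disks of radius $r'$.

We now encode $X$ and the trials by identically distributed bits. Choose $\lambda<\lambda''<\lambda'$, and let $N$ and $N'$ be Poisson variables with means $\mu_x$ and $\mu_x'$. Put
\[
a_0=1-\e^{-\lambda},\quad a_0'=1-\e^{-\lambda''},\qquad
a_k=\P(N\ge k),\quad a_k'=\P(\lambda'N'\ge\lambda''k)\quad(k\ge1).
\]
Each ratio $\log a_k'/\log a_k$ is less than $1$, and the ratios tend to $\lambda''/\lambda'$. So their supremum equals $\vartheta^2$ for some $\vartheta\in(0,1)$. If $\nu_0<1$ is close enough to $1$, the integers $m_k=\lfloor\log a_k/\log\nu_0\rfloor$ satisfy $a_k\le\nu_0^{m_k}\le a_k^{\vartheta}$ for all $k$. With $\nu_1:=\nu_0^\vartheta>\nu_0$, we obtain
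\begin{equation}\label{eq:bits}
a_k\le\nu_0^{m_k},\qquad \nu_1^{m_k}\le a_k'\qquad(k\ge0).
\end{equation}
Give each column $i$ a sequence of bits, and for $k\ge1$ let $X_i\ge k$ if and only if its first $m_k$ bits equal $1$. Give each trial $m_0$ bits, and let it succeed if all of them equal $1$. For fixed $Y$, let $\Q^Y_\nu$ be the law under which the bits are independent with mean $\nu$.

By \eqref{eq:bits}, crossing probabilities of integer rectangles compare as follows. If the $Y_j$ are independent Poisson variables with mean $\mu_y$, the average of the $\Q^Y_{\nu_0}$-probability is at least the $\P_{\bp}$-probability. If their mean is $\mu_y'$, the average of the $\Q^Y_{\nu_1}$-probability is at most the $\P_{\bp'}$-probability.

For every $Y$, the law $\Q^Y_\nu$ satisfies the FKG inequality and is invariant under horizontal translations and reflections. Vertical strips at distance more than $2\varrho$ are independent.

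\begin{lem}[Sharp threshold]\label{lem:threshold}
There is $c_0\in(0,1)$ such that the following holds for all large $u\in\N$, uniformly in $Y$ and in the finite interval $I$. Let $A$ be an increasing event determined by the vertices in $[0,10u]\times I$, with $\Q^Y_{\nu_0}(A)\ge u^{-c_0}$. Then, with $\Q^Y_{\nu_1}$-probability at least $1-u^{-c_0}$, one of the horizontal translates of $A$ by $0,1,\dots,u$ occurs.
\end{lem}

\begin{proof}
Consider an increasing event of finitely many bits, with probability $f(\nu)$, and let $\iota_e$ be the probability that bit $e$ is pivotal. Talagrand's inequality \cite[Corollary 1.2]{Tal94} states that
\[
f'(\nu)\ge c\,f(\nu)(1-f(\nu))\log\big(1/\max\nolimits_e\iota_e\big)\qquad\text{for }\nu\in[\nu_0,\nu_1],
\]
with $c$ depending only on $\nu_0$ and $\nu_1$. Moreover, the covariance of the event with bit $e$ is $\nu(1-\nu)\iota_e$, so Bessel's inequality gives $\sum_e\iota_e^2\le C$.

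Define the model on a cylinder with $12u$ columns. This does not change the probabilities in the statement. Let $f$ be the probability that some translate of $A$ around the cylinder occurs. After truncating the $X_i$ at a large value, this event depends on finitely many bits. Every bit has $12u$ translates with the same $\iota_e$, so $\max_e\iota_e\le Cu^{-1/2}$. Integrating and removing the truncation gives $(1-f(\nu_1))f(\nu_0)\le u^{-c_1}$ for some $c_1\in(0,1)$.

The translates form $12$ groups of $u$ consecutive ones. By the FKG inequality, all translates in a given group fail with probability at most $(1-f(\nu_1))^{1/12}\le u^{(c_0-c_1)/12}$. Take $c_0=c_1/13$.
\end{proof}

\subsection{Ladders}

The next lemma finds, inside any strip that can be crossed horizontally, a substrip that can be crossed in both directions. We call such a substrip a \textbf{ladder}. The rows $Y$ are arbitrary.

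\begin{lem}[Existence of ladders]\label{lem:ladder}
Write $\Q=\Q^Y_{\nu_0}$. Let $M\ge600$ and $D\ge1$ be integers, let $I$ be an interval of at most $M^D$ rows, and let $s$ be a power of $6$ with $6^{-D}s>2\varrho$. Suppose that $\Q(H([0,s],I))\ge1/M$. Then there are an interval $I'\subset I$ and a power of six $u\in[6^{-D}s,s]$ such that
\[
\Q\big(V([0,2u],I')\big)\ge M^{-10},\qquad \Q\big(H([0,ku],I')\big)\ge M^{-35k}\quad\text{for all }k\in\N.
\]
\end{lem}

\begin{proof}
A \emph{pattern} at scale $u$ consists of two columns $x_1<x_2$ from $\{u/3,2u/3,u\}$, two heights $t_1,t_2$ and two signs. Consider a path in $[0,u]\times I$ from a vertex $(0,y_0)$ to column $u$, and let $y_i$ be the height of its first visit to column $x_i$. The path \emph{follows} the pattern if, for $i=1,2$, we have $y_0\le t_i\le y_i$ or $y_0\ge t_i\ge y_i$, according to the $i$-th sign.

\emph{Step 1: Some pattern at a scale $u\in\{s,s/6,\dots,s/6^{D-1}\}$ is followed by an open path with probability at least $M^{-4}$.}
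Suppose not. For an interval $J\subset I$, let $e(u,J)$ be the probability of an open path in $[0,u]\times I$ from $\{0\}\times J$ to column $u$. Split $J$ into at most $M$ intervals $J_k$ of at most $\lceil\#J/M\rceil$ rows each. Let $T$ be the set of their top and bottom rows.

Take such a path, starting at height $y_0$. For each of the columns $u/3$, $2u/3$ and $u$, ask whether a point of $T$ lies weakly between $y_0$ and the height of the first visit to that column. If this happens for two columns, the path follows one of at most $3(4M)^2$ patterns. Otherwise, two of the first visits lie in the interval $J_k$ that contains $y_0$. Follow the path backwards from each of these visits until it has moved $u/6$ to the left. This produces two mirror images of the event defining $e(u/6,J_k)$, in strips at distance at least $u/6>2\varrho$. Hence
\[
e(u,J)\le48M^{-2}+3M\max_k e(u/6,J_k)^2 .
\]
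If $\#J\le M$, then $y_0\in T$, and the second term can be dropped.

Since $48M^{-2}\le1/(12M)$, the bound $e(u,J)\ge1/(6M)$ implies $e(u/6,J_k)\ge1/(6M)$ for some $k$. Starting from $(s,I)$, we reach $\#J\le M$ within $D-1$ steps. Then $1/(6M)\le48M^{-2}$, a contradiction.

\emph{Step 2: Mirror images meet.}
Fix a pattern as in Step 1, and let $R_i(x,y)=(x_i-x,y)$. If $\Gamma$ and $\Gamma'$ follow the pattern, then $\Gamma$ meets $R_i\Gamma'$. Indeed, both contain left-right crossings of $[0,x_i]\times I$. One of these starts weakly below $t_i$ and ends weakly above $t_i$, and the other does the opposite.

\emph{Step 3: Choice of $I'$.}
In this step, ``path'' means an open path following the pattern. Let $t^+$ be the smallest height such that a path with all heights at most $t^+$ exists with probability at least $M^{-4}/2$. Let $t^-$ be the largest height such that a path with all heights in $I':=[t^-,t^+]$ exists with probability at least $M^{-4}/4$. By these extremal choices, each of the following events has probability at least $M^{-4}/4\ge M^{-5}$: some path reaches a height $\ge t^+$; some path reaches a height $\le t^-$; some path stays in $I'$.

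Intersect the first event with the $R_1$-image of the second. By Step 2, this gives a vertical crossing of $[-u,u]\times I'$, and the FKG inequality yields the first bound.

For the second bound, let $g_0$ be the identity and $g_{l+1}=g_lR_i$, with $i=2$ for even $l$ and $i=1$ for odd $l$. Then $g_{2l}$ is the translation by $l(x_2-x_1)\ge lu/3$. Intersect the images of the third event under $g_0,\dots,g_{6k}$. By Step 2, consecutive paths meet, so $H([0,ku],I')$ occurs. The probability is at least $M^{-5(6k+1)}\ge M^{-35k}$.
\end{proof}

\subsection{Nested ladders and conclusion}

\begin{proof}[Proof of Proposition \ref{prop:reinforce}]
Put $\beta=c_0/7$, $I=[0,\lceil b\rceil]$ and
\[
M=\lceil\e^{\sqrt{\log n}}\rceil,\qquad D=\lceil2K\sqrt{\log n}\rceil,\qquad m=\e^{(\log n)^{2/3}},\qquad B=\lceil\log n\rceil .
\]
Both $M$ and $6^D$ are $m^{o(1)}$, and $m=n^{o(1)}$. Let the $Y_j$ be independent Poisson variables with mean $\mu_y$. With probability at least $\pi/2$,
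\begin{equation}\label{eq:goodY}
\Q^Y_{\nu_0}\big(H([0,\lfloor n\rfloor],I)\big)\ge\pi/2 .
\end{equation}
Fix such a $Y$ in Steps 1--3. All estimates are uniform in $Y$.

\emph{Step 1: Ladders at all scales.}
Let $s$ be the largest power of $6$ below $n/\log^2n$. The crossing in \eqref{eq:goodY} traverses $B$ independent strips of width $s$. Therefore $\Q^Y_{\nu_0}(H([0,s],I))\ge(\pi/2)^{1/B}\ge1/M$, and Lemma \ref{lem:ladder} gives a ladder $(u,I')$. In the same way, $\Q^Y_{\nu_0}(H([0,u],I'))\ge M^{-35}$ implies $\Q^Y_{\nu_0}(H([0,u/216],I'))\ge1/M$. So we may apply the lemma again to $I'$ with $s=u/216$, and continue as long as $s\ge\sqrt m$.

This produces nested ladders whose scales decrease from $n^{1-o(1)}$ to below $m/3$, with consecutive ratios $m^{o(1)}$. Consider a ladder $(u,I')$ with $w:=3u\ge m$. Lemma \ref{lem:threshold} applies to $V([0,2u],I')$ and to $H([0,10u],I')$. So under $\Q^Y_{\nu_1}$, each of $V([0,3u],I')$ and $H([u,10u],I')$ fails with probability at most $u^{-c_0}$.

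Passing to a subsequence, we obtain intervals $I_1\supset\dots\supset I_\ell$ and widths $w_1>\dots>w_\ell$, each dividing the preceding one, such that
\[
w_1=n^{1-o(1)},\qquad m\le w_\ell\le m^2,\qquad w_i^{1+\beta}\le w_{i-1}\le w_i^{1+2\beta},
\]
and such that every $w_i$-cell $Z$ satisfies
\begin{equation}\label{eq:link}
\Q^Y_{\nu_1}\big(\cL(Z,I_i)^c\big)\le w_i^{-6\beta}.
\end{equation}
Note that $\ell=O(\log\log n)$. Let $w_0$ be the smallest multiple of $w_1$ above $n^{1+\beta}$. Then $w_0\le w_1^{1+2\beta}$ as well.

\emph{Step 2: Few bad cells.}
Call a $w_i$-cell $Z$ \emph{bad} if $\Q^Y_{\nu_1}(\cL(Z,I_i)^c\mid X)>w_i^{-3\beta}$. By \eqref{eq:link}, this has probability at most $w_i^{-3\beta}$. Cells whose indices agree modulo $4$ are bad independently. A given $w_{i-1}$-cell therefore contains at least $4B$ bad $w_i$-cells with probability at most $4(w_i^{2\beta}w_i^{-3\beta})^B\le4m^{-\beta B}$.

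Call $X$ \emph{regular} if this happens for no $i\in\{1,\dots,\ell\}$ and no $w_{i-1}$-cell in $[0,w_0]$. The probability that $X$ is not regular is at most $\eps_n:=4n^2m^{-\beta B}$. This decays faster than any power of $n$.

\emph{Step 3: Crossing a regular environment.}
Let $X$ be regular. Put $U_0=[0,w_0]$, and let $U_i$ be the part of $U_{i-1}$ covered by the intervals $Z^+$, where $Z\subset U_{i-1}$ is a bad $w_i$-cell. Then $U_i$ consists of at most $(12B)^i\le m^{o(1)}$ cells of width $w_i$. We require $\cL(Z,I_i)$ for every $i$ and every $w_i$-cell $Z\subset U_{i-1}$ that is not bad. Given $X$, this fails with probability at most
\[
\sum_{i=1}^{\ell}m^{o(1)}\,w_i^{2\beta}\,w_i^{-3\beta}=o(1).
\]
Now choose a row $j=j(Y)\in I_\ell$, and replace $Y$ by any $Y^+\ge Y$ with $Y_j^+\ge k:=\lceil(\log n)^{3/4}\rceil$. This only helps the links. Since $k/\log m\to\infty$, all of the at most $m^{2+o(1)}$ vertices of $U_\ell\times\{j\}$ are sources with probability $1-o(1)$.

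On these events, apply Lemma \ref{lem:glue} for $i=\ell,\dots,1$, with the bad cells marked. At stage $i$ it shows that every component of $U_{i-1}$ is crossed within $I_i$. Thus, for regular $X$,
\begin{equation}\label{eq:quenched}
\Q^{Y^+}_{\nu_1}\big(H([0,w_0],I)\,\big|\,X\big)\ge1/2 .
\end{equation}

\emph{Step 4: Averaging.}
Let $Y^+=Y+Y'$, where the $Y_j'$ are further independent Poisson variables with mean $\mu_y'-\mu_y$. Call $(Y,Y')$ \emph{favorable} if \eqref{eq:goodY} holds and $Y'_{j(Y)}\ge k$. Since $k\log k=o(\log n)$, this has probability at least $\pi n^{-o(1)}$.

By Fubini's theorem and Markov's inequality, every $X$ outside a set of probability $2\eps_n$ is regular for at least half of the favorable pairs, measured by probability. For such $X$, \eqref{eq:quenched} shows that $H([0,w_0],I)$ has probability at least $\pi n^{-o(1)}$ given $X$ alone. Given $X$, vertical translates of this event at mutual distance more than $2\varrho$ are independent and equally likely. The height $bn^\eps/\pi$ accommodates at least $n^\eps/(3\pi)$ of them. All of them fail with probability at most $2\eps_n+\exp(-n^{\eps-o(1)})\le n^{-K}$. The comparison with $\P_{\bp'}$ finishes the proof.
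\end{proof}

\section{Absence of an intermediate phase}\label{sec:sharp}

\begin{lem}[Finite-size criterion]\label{lem:criterion}
Let $A=3C_0+3$. If $\delta(L)\le L^{-4A}$ for one sufficiently large $L$, then \eqref{eq:super} holds.
\end{lem}

\begin{proof}
We show that $\delta(L^A)\le\e^{-L}$. This can be iterated, and \eqref{eq:chain} then gives $\delta(n)\le8n\exp(-n^{1/A^2})$ for all large $n$. We treat horizontal crossings; vertical ones are handled in the same way.

Cover $[0,3L^A]$ by an interval $J$ of $N\le4L^{A-1}$ cells of width $L$. Mark a cell $Z$ if $\P^x(\cL(Z,[0,L])^c)>L^{-2A}$. This has probability at most $2L^{-2A}$, independently for indices that agree modulo $4$. So the probability of $4\lceil L\rceil$ or more marked cells is at most $4(2NL^{-2A})^L\le\e^{-2L}$.

Fix $\Phi^{(x)}$ with fewer marked cells, and let $U$ be as in Lemma \ref{lem:glue}. The components $J'$ of $U$, placed side by side with gaps $2r$, fit into an interval of length $13L^2$. By the FKG inequality, translation invariance and independence,
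\[
\P^y\Big(\bigcap_{J'}H^0(J',[0,L])\Big)\ge\prod_{J'}\P^y\big(H^0(J',[0,L])\big)\ge\P^y\big(H^0(13L^2,L)\big).
\]
These events do not involve vertical streets. By Lemma \ref{lem:wire}, their intersection therefore has $\P^x$-probability at least $L^{-3C_0}$. The links over the unmarked cells all occur with $\P^x$-probability at least $1/2$. Lemma \ref{lem:glue} and the FKG inequality give $\P^x(H(J,[0,L]))\ge L^{-3C_0}/2$.

Under $\P^x$, there are at least $L^{A-1}/3$ independent strips of this kind below height $L^A$. Hence $\delta(L^A)\le\e^{-2L}+\exp(-L^2/6)\le\e^{-L}$.
\end{proof}

\begin{prop}[Dichotomy]\label{prop:dichotomy}
Let $\bp<\bp'$, and suppose that at $\bp'$ the bound \eqref{eq:super} holds for no $c>0$. Then there is $c>0$ with the following property. For every $K\ge1$, if $n:=\min\{a,b\}$ is large enough and $\max\{a,b\}\le n^K$, then
\begin{equation}\label{eq:dichotomy}
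\min\big\{\P_{\bp}(H(a,4b)),\ \P_{\bp}(V(4a,b))\big\}\le n^{-c}.
\end{equation}
Moreover, $\theta_n$ decays at least polynomially at $\bp$.
\end{prop}

\begin{proof}
Let $c=\beta/4$, with $\beta$ from Proposition \ref{prop:reinforce}. Suppose that both probabilities exceed $n^{-c}$, and put $a'=4an^{2c}$ and $b'=4bn^{2c}$. Then $3a'\le a^{1+\beta}$ and $3b'\le b^{1+\beta}$. Proposition \ref{prop:reinforce}, applied in both directions with $\eps=c/K$, gives $\delta(a',b')\le n^{-K'}$ at $\bp'$, for any fixed $K'$ and large $n$. For large $K'$, \eqref{eq:chain} shows that Lemma \ref{lem:criterion} applies at $\bp'$ with $L=n^{K+1}$. This contradicts the assumption and proves \eqref{eq:dichotomy}.

Now work at $\bp$ with $K=C_0+2$. For large $a$, let $b$ range over the powers of $2$ in $[a^{1/K},a^K]$. By Lemma \ref{lem:wire}, $\P(H(a,4b))\ge1/2$ for the largest such $b$, and $\P(V(4a,b))\ge1/2$ for the smallest. By \eqref{eq:dichotomy}, there is a last $b$ with $\P(H(a,4b))\le a^{-c/K}$, and it satisfies $\P(V(4a,2b))\le a^{-c/K}$. So $\cC_o$ reaches the boundary of $[-a,a]\times[-2b,2b]$ with probability at most $4a^{-c/K}$. This gives $\theta_{2a^K}\le4a^{-c/K}$.
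\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $\bp$ is subcritical, choose a subcritical $\bp'>\bp$. Since \eqref{eq:super} implies percolation, it fails at $\bp'$, and Proposition \ref{prop:dichotomy} gives the upper bound on $\theta_n$. The lower bound was noted after Lemma \ref{lem:wire}.

If $\bp'$ is supercritical, choose a supercritical $\bp<\bp'$. Then $\theta_n$ does not tend to $0$ at $\bp$. By Proposition \ref{prop:dichotomy}, \eqref{eq:super} holds at $\bp'$.
\end{proof}

\section{The strength of a strip}\label{sec:strength}

In this section, $\bp$ is arbitrary.

\subsection{Definition and first estimates}

\begin{defn}[Strength]
The \textbf{strength} of an interval $I$ at width $u$ is
\[
\sigma_u(I):=-\log\P^y\big(H([0,u],I)^c\big).
\]
We write $\sigma^0_u(I)$ when $H$ is replaced by $H^0$.
\end{defn}

The strength is an increasing function of the horizontal streets within distance $r$ of $I$. It increases with $I$ and decreases with $u$. Let $u\ge2r$ and $M\ge2$. Since $[0,Mu]$ contains at least $M/3$ independent strips of width $u$,
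\begin{equation}\label{eq:amp}
\P^y\big(H([0,Mu],I)\big)\le\exp\big(-M\e^{-\sigma_u(I)}/3\big).
\end{equation}
For $g>0$, we have $(1-\e^{-x})^{-g}\le1+C_gx^{-g}$ for all $x>0$. Hence \eqref{eq:amp} implies
\begin{gather}
\e^{g\sigma_{Mu}(I)}\le1+C_gM^{-g}\e^{g\sigma_u(I)},\label{eq:amp1}\\
\sigma_{Mu}(I)\ge1\quad\Longrightarrow\quad \sigma_u(I)\ge\log(M/2)\ \text{ and }\ \sigma_{Mu}(I)\le\sigma_u(I)-\log M+C,\label{eq:amp2}
\end{gather}
where the last constant is universal.

\begin{lem}[Parallel streets]\label{lem:parallel}
We have $0<\kappa_y<\infty$. If $0<g<\kappa_y$, then for all large $u$ and all intervals with $|I|\ge1$,
\[
\E\,\e^{g\sigma^0_u(I)}\le\exp(C|I|u^{-g}).
\]
\end{lem}

\begin{proof}
We have $q_w(\cB)\ge\e^{-2r\lambda\#\cB}$, and $\#\cB$ is geometric. So $\kappa_y>0$. For $g<\kappa_y$, choose $w\ge2r$ with $\E q_w(\cB)^{-g}<\infty$. The argument for \eqref{eq:amp1} gives $\E q_u(\cB)^{-g}\le1+Cu^{-g}$.

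The streets above $\min I-r$ form a sequence of independent typical bundles. Only the first $|I|/(2r)+2$ of them can affect the strip, and disks on different bundles are disjoint. This proves the moment bound. By Jensen's inequality,
\begin{equation}\label{eq:parallel}
\P(H^0(u,b))\le\E\sigma_u^0([0,b])\le Cbu^{-g}\qquad(b\ge1).
\end{equation}
Comparing with Lemma \ref{lem:wire} gives $g\le C_0$, so $\kappa_y<\infty$.
\end{proof}

\begin{rem*}
The bound \eqref{eq:super} cannot be made exponential. Forbid vertical streets in $[-r,u+r]$, where $u=n^{1/(1+g)}$. Then \eqref{eq:parallel} and Jensen's inequality give $\delta(n)\ge\exp(-Cn^{1/(1+g)})$.
\end{rem*}

The next lemma turns a single tail estimate into a moment bound for intervals of any length.

\begin{lem}[Cutting a strip]\label{lem:cut}
Let $0<g'<g$. There is $C_*$ with the following property. Let $h\in\N$, $C_*\le h\le u$ and $t\ge C_*\log u$. If $\P(\sigma_u([0,h])\ge t)\le\e^{-gt}$, then every interval $I$ of positive length satisfies
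\[
\E\,\e^{g'\sigma_{5u}(I)}\le\exp\big(gt\lceil|I|/h\rceil\big).
\]
The same holds with $\sigma^0$ in place of $\sigma$.
\end{lem}

\begin{proof}
Let $\min I=0=y_1$. Given $y_i$, let $l_i$ be the largest $l\in\{1,\dots,h\}$ with $\sigma_u([y_i,y_i+l])<t$, or $0$ if there is none. Put $y_{i+1}=y_i+l_i+\lceil2r\rceil+1$. We call $[y_i,y_i+l_i]$ the $i$-th piece and $[y_i+l_i,y_{i+1}]$ the $i$-th buffer.

The value of $l_i$ is determined by the streets in $[y_i-r,y_{i+1}-r]$. So the $l_i$ are independent and identically distributed, with $\P(l_i<h)\le\e^{-gt}$. Let $m=\lceil|I|/h\rceil$, and let $k$ be the $m$-th index with $l_i=h$. The first $k$ pieces and buffers cover $I$. Since $k$ is a sum of $m$ independent geometric variables,
\begin{equation}\label{eq:geom}
\E\big[(\e^{gt}/2)^k\big]\le\e^{gtm}.
\end{equation}

Condition on $\Phi^{(y)}$. By planar duality, a piece with $l_i>0$ has a vacant vertical crossing within $[0,u]$ with probability at least $\e^{-t}$. At the price of a factor $(u+1)^{-2}$, we may prescribe the unit intervals in which it starts and ends. Translate and reflect these events so that each crossing starts above the unit interval in which the previous one ended, and so that these intervals stay in $[-u,u+1]$.

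In each buffer, join the crossings by a vacant rectangle of width $1$. This has probability at least $\e^{-C(1+N_i)}$, where $N_i$ counts the horizontal streets within distance $r$ of the buffer. The resulting vacant set lies in $[-2u,2u+1]\times\R$ and spans $I$. By the FKG inequality,
\[
\sigma_{5u}(I)\le k(t+C\log u)+C\sum_{i\le k}N_i\le k(t+C\log u)+CZ,\qquad Z:=\sup_{j\ge1}\Big(\sum_{i\le j}N_i-j\log h\Big).
\]
The first $j$ buffers have at most $(h+1)^j$ possible positions, and each street is counted at most twice. So for fixed $K\ge2$ and large $h$,
\[
\E\,\e^{KZ}\le\sum_{j\ge1}\big((h+1)C_Kh^{-K}\big)^j\le1 .
\]
Take $g''\in(g',g)$. For large $C_*$, we have $\e^{g''(t+C\log u)}\le\e^{gt}/2$. H\"older's inequality and \eqref{eq:geom} now give the claim. The proof for $\sigma^0$ is identical.
\end{proof}

\begin{prop}[Lower bound]\label{prop:lower}
For all parameters, $\theta_n\ge n^{-\min\{\kappa_x,\kappa_y\}-o(1)}$.
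\end{prop}

\begin{proof}
By symmetry, it suffices to treat $\kappa_y$. Let $\kappa_y<g''<g'<g$. For $t\in\N$, put $u=\e^{\sqrt t}$ and $h=t^2$. We claim that for all large $t$,
\begin{equation}\label{eq:strong}
\P\big(\sigma^0_u([0,h])\ge t\big)\ge\e^{-gt}.
\end{equation}
Suppose this fails for some large $t$. Let $\cB$ be the first bundle of the streets above height $0$, and let $L$ be the height of its top street. Then $L$ has an exponential tail, and $-\log q_{5u}(\cB)\le\sigma^0_{5u}([-r,L+r])$. Lemma \ref{lem:cut} and H\"older's inequality give
\[
\E\,q_{5u}(\cB)^{-g''}\le\sum_{l\ge1}\P(L\ge l-1)^{1-g''/g'}\exp\big(gt+g(l+2r)/t\big).
\]
For large $t$ the sum is finite, which contradicts $g''>\kappa_y$.

On the event in \eqref{eq:strong}, consider the links over $(u/3)$-cells in the strip $\R\times[0,h]$. By Lemma \ref{lem:wire} for $V^0$, each fails with $\P^y$-probability at most $\e^{-t}+\exp(-uh^{-C_0}/3)\le2\e^{-t}$. So $\lfloor\e^t/4\rfloor$ consecutive links all occur with probability at least $1/2$. Thus $\P(H(\e^t,t^2))\ge\e^{-gt}/2$ for all large $t$, and \eqref{eq:thetabar} concludes the proof.
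\end{proof}

\subsection{Chains and renormalization}\label{sec:renorm}

Fix $d,d'\in\N$, $g>0$, $g'\ge0$ and $0<\zeta<dg-d'$. Put $K=10(d+d'+\zeta)$. In this subsection, constants depend only on these numbers. Let $j_0$ be a large integer and $u_{j_0},b_{j_0}\ge2r$. For $j\ge j_0$, define
\begin{gather*}
u_{j+1}=2^{dj}u_j,\qquad b_{j+1}=2^{d'j}b_j,\qquad p_j=2^{-Kj},\qquad \omega_j=p_j^3\,2^{-\zeta j^2/2},\\
\Delta_j=\P(H(u_j,3b_j))+\P(V(3u_j,b_j)).
\end{gather*}

We follow two ways of blocking a strip at once. The first may use any horizontal position, and so it gains from every increase of the width. The second uses a fixed corridor without vertical streets. To describe it, let $w=u_{j_0}$, and let $\tilde\sigma$ be the strength in the model from which the vertical streets in $[-r,w+r]$ have been deleted. Then $\tilde\sigma_u$ decreases with $u$, and
\begin{equation}\label{eq:corridor}
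\tilde\sigma_w=\sigma_w^0,\qquad \tilde\sigma_u\le\sigma_u\le\tilde\sigma_u+\mu_x(w+2r).
\end{equation}
We set
\[
F_j(I):=(1+1/j)\big(g\,\sigma_{u_j}(I)+g'\,\tilde\sigma_{u_j}(I)\big).
\]

\begin{defn}[Chains and controlled scales]
A \textbf{block} at scale $j$ is a $b_j$-cell on the vertical axis. A block $J$ is \textbf{bad} if
\[
\P^y\big(H([0,u_j],J^+)\big)+\P^y\big(V([0,u_j],J)\big)>p_j,
\]
and \textbf{good} otherwise. An interval $R$ of blocks is a \textbf{chain} if its first and last blocks are bad and it contains no three consecutive good blocks. A chain is \textbf{heavy} if $\sigma_{u_j}(R^+)\ge1$. With $R_k=[0,kb_j]$, put
\[
W_j:=\sum_{k\ge1}\E\big[\e^{F_j(R_k^+)};\ R_k\text{ is a heavy chain}\big].
\]
Scale $j$ is \textbf{sparse} if $\Delta_j\le p_j^2$. It is \textbf{controlled} if it is sparse and $W_j\le\omega_j$.
\end{defn}

\begin{prop}[Renormalization]\label{prop:renorm}
If $j_0$ is large enough, the following statements hold for all $j\ge j_0$. Here $I$ denotes an interval of $N$ blocks at the scale in question.
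\begin{enumerate}
\item If $j$ is controlled, then $\E\,\e^{F_j(I)}\le\e^N$ for all $N$, and $\P(H(u_{j+1},Nb_j))\le CN\omega_j$ for $N\le p_j^{-1/2}$.
\item If $j$ is controlled and $j+1$ is sparse, then $j+1$ is controlled.
\item Let $\eps\ge2/j_0$ and $C_1\ge1$, and suppose that
\[
\E\exp\big((1+\eps)(g\sigma_w(I)+g'\sigma^0_w(I))\big)\le C_1^N\quad\text{for all }N.
\]
Then $j_0$ is controlled, provided that $\Delta_{j_0}$ is below a positive threshold depending only on $j_0$, $\eps$, $C_1$ and the numbers fixed above.
\end{enumerate}
\end{prop}

\begin{proof}
A block is bad with probability at most $\Delta_j/p_j$. Groups of blocks separated by at least three blocks depend on disjoint sets of streets. In a chain of $k$ blocks, each nonempty group of indices $\{6i+1,6i+2,6i+3\}\cap[1,k]$ contains a bad block. Therefore
\begin{equation}\label{eq:chainprob}
\P(R_k\text{ is a chain})\le(3\Delta_j/p_j)^{\lceil k/6\rceil}.
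\end{equation}
Part 3 follows from \eqref{eq:chainprob} and H\"older's inequality, since $1+1/j_0<1+\eps$.

\emph{Part 1.} Group the bad blocks in $I$ into maximal chains $R^1,\dots,R^l\subset I$. We claim that
\begin{equation}\label{eq:subadd}
\sigma_{u_j}(I)\le2Np_j+\sum_{i\le l}\sigma_{u_j}\big((R^i)^+\big),
\end{equation}
and likewise for $\tilde\sigma$. Suppose that no good block in $I$ is crossed vertically within $[0,u_j]$. Then the vertical range of a horizontal crossing of $[0,u_j]\times I$ contains no good block. So this range lies in some $(R^i)^+$, or in $J^+$ for a good block $J\subset I$. For each good block, both crossings in its definition are absent with probability at least $1-p_j\ge\e^{-2p_j}$. The FKG inequality gives \eqref{eq:subadd}. Deleting streets only lowers crossing probabilities, so the argument also applies to $\tilde\sigma$.

Now sum over the possible positions of the maximal chains. For fixed positions, the variables $\e^{F_j(R^+)}\mathbf 1\{R\text{ is a chain}\}$ are independent, since the intervals $R^+$ are at least $2r$ apart. The heavy chains starting at a given block have total expected weight $W_j$. By \eqref{eq:corridor} and \eqref{eq:chainprob}, the other chains starting there have total expected weight at most $Cp_j$. As $W_j\le p_j$, we obtain
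\begin{equation}\label{eq:E1}
\E\,\e^{F_j(I)}\le\e^{CNp_j}(1+Cp_j+W_j)^N\le\e^{CNp_j}\le\e^N .
\end{equation}

Let $N\le p_j^{-1/2}$ and $\sigma_{u_j}(I)\ge j/3$. By \eqref{eq:subadd}, either one of the maximal chains is heavy, or there are at least $j/3-1$ of them. The same summation gives
\begin{equation}\label{eq:E2}
\E\big[\e^{F_j(I)};\ \sigma_{u_j}(I)\ge j/3\big]\le CNW_j+C(CNp_j)^{j/3-1}\le CN\omega_j .
\end{equation}
Here we used $(CNp_j)^{j/3-1}\le2^{-Kj^2/8}\le\omega_j$. If instead $\sigma_{u_j}(I)<j/3$, then \eqref{eq:amp} bounds $\P^y(H([0,u_{j+1}],I))$ by $\exp(-2^j\e^{-j/3}/3)\le\omega_j$. This proves Part 1.

\emph{Part 2.} Let $R_k$ consist of $k$ blocks at scale $j+1$. Then $R_k^+$ consists of at most $3k2^{d'j}$ blocks at scale $j$. If $R_k$ is a heavy chain, \eqref{eq:amp2} gives $\sigma_{u_j}(R_k^+)\ge j/3$ and
\[
\e^{F_{j+1}(R_k^+)}\le C\,2^{-dgj}\,\e^{(1-\eta)F_j(R_k^+)},\qquad\eta:=(j+1)^{-2}.
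\]
For $k\le j^3$ we use \eqref{eq:E2}. For $k>j^3$ we use H\"older's inequality with \eqref{eq:chainprob} and \eqref{eq:E1}, which gives
\[
\E\big[\e^{(1-\eta)F_j(R_k^+)};\ R_k\text{ is a chain}\big]\le(3p_{j+1})^{\eta k/6}\exp(Ck2^{d'j}p_j)\le2^{-Kk/(7j)} .
\]
These terms sum to at most $Cj\,2^{-Kj^2/7}\le\omega_j$. Altogether,
\[
W_{j+1}\le Cj^6\,2^{-(dg-d')j}\,\omega_j\le\omega_{j+1},
\]
because $\zeta<dg-d'$ and $j_0$ is large.
\end{proof}

\section{The subcritical phase}\label{sec:exponent}

\subsection{Clusters are thin}

In this subsection and the next, $\bp$ is subcritical and $\mu_x=\mu_y=\mu$. Put $\alpha(n):=\P(H(n,4n))$. By \eqref{eq:dichotomy} with $a=b$, there is $c_2\in(0,1)$ such that $\alpha(n)\le n^{-c_2}$ for large $n$.

\begin{lem}[Thin clusters]\label{lem:thin}
Let $\eps\in(0,1)$. Outside an event whose probability decays faster than any power of $n$, the components of diameter at least $n$ meet at most $n^{1+\eps}$ unit lattice squares in $[-2n,2n]^2$.
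\end{lem}

\begin{proof}
Let $M=\lceil n^{c_2\eps/20}\rceil$ and $B=\lceil\log n\rceil$. Consider the square grids whose side length $R$ is a power of $M$ in $[n^{\eps/4},n/4]$. There are $l=O(1)$ of them. Call an $R$-square \emph{active} if $\Xi$ connects it to the boundary of the concentric $3R$-square. This has probability at most $4\alpha(R)\le M^{-4}$. Every square that meets a component of diameter at least $n$ is active.

Suppose that in a family of squares, any two have row indices differing by at least $4$ and column indices differing by at least $4$. Then they depend on disjoint sets of streets and are active independently. From any $14MB$ squares inside one $MR$-square, we can greedily select such a family of size $B$. So a given $MR$-square contains $14MB$ or more active squares with probability at most $(M^2M^{-4})^B$. By a union bound, we may assume that this happens nowhere near $[-2n,2n]^2$.

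Let $R_0$ be the smallest side length. Descending through the grids, we find that the large components meet at most $C(14MB)^l$ squares of side $R_0$ in the box. Since $M^lR_0\le Mn$ and $R_0\le Mn^{\eps/4}$, these contain at most $C(14B)^lM^2n^{1+\eps/4}\le n^{1+\eps}$ unit squares.
\end{proof}

The square $[0,n]^2$ meets a component of diameter at least $n$ with probability at most $64\alpha(n/4)$. Counting its unit squares, Lemma \ref{lem:thin} gives $n^2\bar\theta_n\le64n^{1+\eps}\alpha(n/4)$, up to an error smaller than any power of $n$. Conversely, $\alpha(n)\le5n\bar\theta_n$ by \eqref{eq:thetabar}. Therefore
\begin{equation}\label{eq:gamma}
\gamma(\bp):=\liminf_{n\to\infty}\frac{-\log\bar\theta_n}{\log n}=1+\liminf_{n\to\infty}\frac{-\log\alpha(n)}{\log n}\in(1,\infty).
\end{equation}

\subsection{Identifying the exponent}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Write $\gamma=\gamma(\bp)$. Choose a subcritical $\bp'>\bp$ with equal street intensities, and take $\beta$ from Proposition \ref{prop:reinforce}. Fix
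\[
\max\{1,\gamma/(1+\beta)\}<\rho_0<\rho_1<\rho<\gamma .
\]
Call a pair $(u,b)$ \emph{admissible} if $b\le u\le b^\rho$. By \eqref{eq:thetabar}, admissible pairs with large $b$ satisfy
\[
\P(H(u,3b))+\P(V(3u,b))\le b^{-c}.
\]
We use Proposition \ref{prop:renorm} with $d=d'=1$. If $(u_{j_0},b_{j_0})$ is admissible, then so are all $(u_j,b_j)$, and $\log b_j$ grows quadratically in $j$. So for large $b_{j_0}$, all scales are sparse and $\Delta_{j_0}$ is as small as we wish.

Say that $g\ge0$ is \emph{attained} if there are a constant $C_1$ and admissible pairs $(u,b)$ with arbitrarily large $b$ such that
\[
\E\,\e^{g\sigma_u([0,Nb])}\le C_1^N\quad\text{for all }N\in\N.
\]
Let $g_*$ be the supremum of the attained values. We show that $g_*>1$, that $\gamma\ge g_*$, and that $g_*\ge\kappa$.

\emph{Step 1: $g_*>1$.}
By \eqref{eq:gamma}, $\alpha(n)=n^{1-\gamma+o(1)}$ along a sequence $n\to\infty$. Apply Proposition \ref{prop:reinforce} along this sequence, with $b=4n$, and exchange the directions. With $h=\lfloor n^{1+\beta}\rfloor$ and $v=h^{\rho_0}$, we get $\P_{\bp'}(V(v,h))\ge3/4$ for arbitrarily large $h$.

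Put $u=h^{\rho_1}$, let $2\le t\le\log^3u$, and work at $\bp'$. The events $\{\sigma_u([0,h])\ge t\}$ and $\{\P^y(V(v,h))\ge1/2\}$ are increasing in $\Phi^{(y)}$, and the second has probability at least $1/2$. When both occur, a link over a $(u/3)$-cell in $\R\times[0,h]$ fails with $\P^y$-probability at most $\e^{-t}+2^{-u/(9v)}\le2\e^{-t}$. So $\lfloor\e^t/4\rfloor$ consecutive links all occur with $\P^y$-probability at least $1/2$. Fix $1<g<\gamma(\bp')$. The FKG inequality and \eqref{eq:thetabar} give, for large $h$,
\begin{equation}\label{eq:base}
\P_{\bp'}\big(\sigma_u([0,h])\ge t\big)\le4\,\P_{\bp'}\big(H(u\e^t/24,h)\big)\le\e^{-gt}.
\end{equation}
By monotonicity, the same tail bound holds at $\bp$, to which we now return.

Let $1<g''<g'<g$. Lemma \ref{lem:cut} with $t=\log^2u$ yields
\begin{equation}\label{eq:base2}
\E\,\e^{g'\sigma_{5u}(I)}\le\exp\big(g\lceil|I|/h\rceil\log^2u\big).
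\end{equation}
Put $b=(5u)^{1/\rho}$. Then $(5u,b)$ is admissible and $h/b\ge h^c$. Let $I=[0,Nb]$. If $Nb\ge h$, the right side of \eqref{eq:base2} is at most $\e^N$. If $Nb<h$, bound the tail of $\sigma_{5u}(I)$ by \eqref{eq:base} up to $\log^3u$, and by \eqref{eq:base2} beyond. This gives $\E\,\e^{g''\sigma_{5u}(I)}\le C$. Hence $g''$ is attained.

\emph{Step 2: $\gamma\ge g_*$.}
Let $1<g<g_*$, $g'=0$ and $0<\zeta<g-1$. Since $(1+\eps)g$ is attained for some $\eps>0$, Proposition \ref{prop:renorm} provides an initial pair for which all scales are controlled. For large $n$, choose $j$ with $u_{j+1}\le n<u_{j+2}$. Then $n=2^{j^2/2+O(j)}$, and $4n\le Nb_j$ for some $N\le C4^j$. Part 1 of the proposition gives $\alpha(n)\le C4^j\omega_j=n^{-\zeta+o(1)}$. By \eqref{eq:gamma}, $\gamma\ge1+\zeta$. Thus $g_*\le\gamma<\infty$.

\emph{Step 3: $g_*\ge\kappa$.}
Suppose that $g_*<\kappa$. Choose $\tau\in(0,1)$ with $(1-\tau)g_*>1$. Then choose $g_1<g_*$ and $1<g_2<\kappa$ so large that
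\[
g:=(1-\tau)g_1>1,\qquad g':=\tau g_2,\qquad g+g'>g_* .
\]
Take $\eps>0$ with $(1+\eps)g_1<g_*$ and $(1+\eps)g_2<\kappa$. Let $(u,b)$ be an admissible pair witnessing that $(1+\eps)g_1$ is attained. Since $bu^{-g_2}\le1$, H\"older's inequality and Lemma \ref{lem:parallel} give
\[
\E\exp\big((1+\eps)(g\sigma_u([0,Nb])+g'\sigma_u^0([0,Nb]))\big)\le C_1^N,
\]
with $C_1$ independent of the pair. Start the renormalization from such a pair with $b$ large, using any $\zeta\in(0,g-1)$. Then all scales are controlled. By \eqref{eq:corridor} and Part 1 of Proposition \ref{prop:renorm},
\[
\E\,\e^{(g+g')\sigma_{u_j}([0,Nb_j])}\le\e^{g'\mu(w+2r)}\,\e^N\quad\text{for all }j\text{ and }N.
\]
The width $w$ does not depend on $j$. So $g+g'$ is attained, which contradicts $g+g'>g_*$.

\emph{Conclusion.}
Steps 2 and 3 give $\gamma\ge\kappa$. Together with Proposition \ref{prop:lower} and \eqref{eq:thetabar}, this shows that $\theta_n$ and $\bar\theta_n$ are both $n^{-\kappa+o(1)}$. In particular, $\kappa=\gamma>1$.

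A connected union of disks of radius $r$ satisfies $|\cC_o|\ge c\diam\cC_o$, which gives the lower bound for the area. For the upper bound, suppose that $|\cC_o|>n^{1+\eps}$ and $\diam\cC_o<n$. Then $\diam\cC_o\in[n',2n']$ for an integer $n'\in[\sqrt n/2,n]$, and the exceptional event of Lemma \ref{lem:thin} occurs for $n'$. Hence $\P(|\cC_o|>n^{1+\eps})\le n^{-\kappa+o(1)}$ for every $\eps\in(0,1)$.
\end{proof}

\subsection{Differing street intensities}

\begin{proof}[Proof of Theorem \ref{thm:unequal}]
Choose $0<g_v<\kappa_x$, an integer $d'>1/g_v$, and $g_h>d'$. Put $d=1$. We apply Proposition \ref{prop:renorm} twice along the same rectangles $(u_j,b_j)$, both times with $g'=0$. The first application has $g=g_h$. The second has $g=g_v$, with the two directions exchanged, and hence with $d$ and $d'$ exchanged. Both are possible with a common $\zeta$, since $dg_h>d'$ and $d'g_v>d$. The numbers $p_j$, $\omega_j$ and $\Delta_j$ are the same in both.

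If scale $j$ is controlled in both directions, Part 1 of the proposition gives
\[
\Delta_{j+1}\le Cp_j^{-1/2}\omega_j\le p_{j+1}^2 .
\]
By Part 2, scale $j+1$ is then controlled in both directions. It remains to start the induction. We choose $u=u_{j_0}$ large, then $b=b_{j_0}$ large, and finally $\mu_y\le1/b$ small.

First, $\Delta_{j_0}$ can be made arbitrarily small. For large $u$, with high probability $[0,u]$ contains an interval of length $2r$ without vertical streets. For large $b$, the event $V^0(3u,b)$ is unlikely by \eqref{eq:parallel}. For small $\mu_y$, with high probability no horizontal street comes within distance $r$ of $\R\times[0,3b]$.

Next we check the moment condition in Part 3, with $\eps\in(0,1)$ such that $(1+\eps)g_v<\kappa_x$. Making the segment $\{0\}\times I$ vacant shows that
\[
\sigma_u(I)\le2r\mu_x+2r\lambda\,\Phi^{(y)}(I+[-r,r]).
\]
Since $\mu_y\le1/b$, this gives $\E\,\e^{(1+\eps)g_h\sigma_u([0,Nb])}\le C_1^N$. In the other direction, \eqref{eq:corridor} and Lemma \ref{lem:parallel} bound the corresponding moment by
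\[
\exp\big(2g_v\mu_y(b+2r)+CNu\,b^{-g_v}\big)\le C_1^N .
\]
In both cases, $C_1$ does not depend on $u$, $b$ or $\mu_y$. So $j_0$ is controlled in both directions, and $\Delta_j\to0$.

The cluster $\cC_o$ reaches the boundary of $[-u_j,u_j]\times[-b_j,b_j]$ with probability at most $2\Delta_j$. Hence there is no percolation. Applying this conclusion with radius $2r$ shows that $r<r_c$ for small $\mu_y$.

Finally, superposing $k$ independent sets of pedestrians shows that $q_w(\cB)$ at intensity $k\lambda$ is at most the $k$-th power of its value at intensity $\lambda$. So $\kappa(r,\mu_x,k\lambda)\le\kappa(r,\mu_x,\lambda)/k$, and we can choose $\lambda$ with $\kappa_x<1$. For small $\mu_y$ the model is subcritical, while Proposition \ref{prop:lower} gives $\sum_n\theta_n=\infty$. Therefore $\E|\cC_o|=\infty$.
\end{proof}

\end{document}
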